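# Fischer's symmetry theorem by reading a diagram in two ways

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer proved that modified jeu de taquin satisfies $\mathrm{MJ}_P(P_\pi)=Q$ if and only if $\mathrm{MJ}_Q(Q_{\pi^{-1}})=P$. We give a short, self-contained proof. The algorithm is a product of involutions, one for each inversion of $\pi$, and the theorem follows by taking this product first by rows and then by columns. The proof applies unchanged to skew shapes, shifted skew shapes and all finite posets.

## 1. The theorem

Fix a skew or shifted skew diagram with $n$ cells. Draw an arrow from each cell to the cell immediately to its right and to the cell immediately below it, whenever these exist. We will never use the geometry of the diagram, so the cells and arrows may form any finite acyclic directed graph, such as the Hasse diagram of a poset.

A *tabloid* is a bijective filling of the cells with $1,\dots,n$. An entry $a$ *points to* an entry $b$ if there is an arrow from the cell of $a$ to the cell of $b$. Two entries are *neighbours* if one points to the other. A tabloid is *standard* if every entry points only to larger entries. For $\pi\in S_n$, the tabloid $T_\pi$ is obtained from $T$ by replacing each entry $k$ by $\pi(k)$.

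To *slide* an entry $u$, repeat the following step as long as $u$ points to a smaller entry: exchange $u$ with the smallest entry to which it points.

Let $P$ be standard. *Modified jeu de taquin* with respect to $P$ transforms a tabloid $T$ as follows: for $i=n,n-1,\dots,1$, slide the entry currently in the cell that $P$ labels $i$. The result is denoted $\mathrm{MJ}_P(T)$.

**Theorem** (Fischer [2], for skew and shifted skew shapes). *For all standard $P,Q$ and all $\pi\in S_n$,*
$$\mathrm{MJ}_P(P_\pi)=Q\iff \mathrm{MJ}_Q(Q_{\pi^{-1}})=P .$$

Let $A_{P,Q}$ be the number of tabloids $T$ with $\mathrm{MJ}_P(T)=Q$. As $\pi$ runs through $S_n$, both $P_\pi$ and $Q_{\pi^{-1}}$ run through all tabloids exactly once. The theorem therefore gives Fischer's corollary $A_{P,Q}=A_{Q,P}$.

## 2. Previous work and what is new

Novelli, Pak and Stoyanovskii [8] used this algorithm, for one particular $P$, in their bijective proof of the hook-length formula. Riegler and Neumann [9] studied it on posets and noted that along a chain it acts as insertion sort.

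The only earlier proof of the theorem that I know is Fischer's. She extends the algorithm to a map FJ on pairs of tabloids and constructs its inverse BJ from backward slides in shrinking subshapes. By following the path of the entry $1$ through the algorithm, she shows that one backward slide can be extracted from the sequence of forward slides. Induction on $n$ then gives $\mathrm{FJ}=\mathrm{BJ}$.

Neumann's thesis [7, Chapter 1, §5] also treats distribution matrices of jeu de taquin. I have not been able to consult that section, and I claim no priority for the extension to posets.

**What is new is the proof.** We write the algorithm as a product of involutions that depends only on $\pi$ and is indexed by the Rothe diagram of $\pi$. Inverting $\pi$ transposes this diagram, and the theorem reduces to the fact that exchanges of disjoint pairs of entries commute. The proof needs no backward slides, subshapes, tracing of paths or induction on the shape, and it uses no result from the literature.

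The ingredients have classical sources.

- Factoring slides into involutions is the method of Haiman [3] and Malvenuto and Reutenauer [6] for promotion and evacuation; see Stanley [10, §2].
- Exchanging two entries when they are neighbours, while transposing them in an auxiliary total order, comes from tableau switching. See Benkart, Sottile and Stroomer [1] and especially van Leeuwen [5, §2.2].
- The diagram of a permutation, and its transposition under inversion, go back to Rothe; see [4, §5.1.1].

In the language below, the classical arguments for dual evacuation and tableau switching treat a staircase and a rectangular Rothe diagram. We show that one argument handles every permutation.

## 3. The proof

For distinct $u,v\in\{1,\dots,n\}$, define the *switch* $s(u,v)=s(v,u)$, an operation on all tabloids:

> Exchange the entries $u$ and $v$ if they are neighbours, and otherwise do nothing.

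Each switch is an involution. Switches of disjoint pairs commute, because neither moves the entries that the other inspects.

The *Rothe diagram* of $\pi$ is the set of matrix positions
$$D(\pi)=\{(i,j):\ j<\pi(i),\ \ i<\pi^{-1}(j)\}.$$
Place the switch $s(\pi(i),j)$ at each position $(i,j)\in D(\pi)$. We apply these switches to a tabloid in one of two orders:

- The *row reading* takes the rows $i=n,\dots,1$, each in order of increasing $j$.
- The *column reading* takes the columns $j=1,\dots,n$, each in order of decreasing $i$.

**Lemma 1.** *If $P$ is standard, the row reading of $D(\pi)$ takes $P_\pi$ to $\mathrm{MJ}_P(P_\pi)$.*

*Proof.* Start with the tabloid $P_\pi$ and the word $\pi(1)\cdots\pi(n)$. Sort the word by insertion: for $i=n,\dots,1$, move the letter $u=\pi(i)$ to the right as long as the next letter is smaller. Whenever $u$ passes a letter $v$, apply $s(u,v)$ to the tabloid.

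During the turn of $u$, the letters to its right are already in increasing order. So $u$ passes exactly the letters $j<\pi(i)$ with $\pi^{-1}(j)>i$, in increasing order. Thus we are performing the row reading.

The following holds throughout:

$$\text{if $a$ points to $b$ in the tabloid, then $a$ precedes $b$ in the word.}\tag{$*$}$$

It holds initially because $P$ is standard. Suppose that $u$ passes $v$. If they are neighbours, they trade places in both the tabloid and the word, which preserves $(*)$. If they are not, the only change is their relative order in the word, on which $(*)$ imposes no condition.

It remains to see that the turn of $u=\pi(i)$ is the slide prescribed by $\mathrm{MJ}_P$. Earlier turns involve only $\pi(i+1),\dots,\pi(n)$, so $u$ starts in the cell that $P$ labels $i$. When $u$ is about to pass $v$, we have $v<u$, and $v$ is the smallest letter to the right of $u$. If they are neighbours, $(*)$ therefore shows that $v$ is the smallest entry to which $u$ points. So every exchange made is a step of the slide of $u$. When the turn ends, all letters to the right of $u$ are larger than $u$, so by $(*)$ the slide is complete. ∎

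**Lemma 2.** *The row and column readings of $D(\pi)$ have the same effect on every tabloid.*

*Proof.* The two orders disagree only on pairs of positions $(i,j),(i',j')\in D(\pi)$ with $i<i'$ and $j<j'$. For such a pair,
$$j<j'<\pi(i')\qquad\text{and}\qquad i<i'<\pi^{-1}(j'),$$
so $j\ne\pi(i')$ and $\pi(i)\ne j'$. Hence $\{\pi(i),j\}$ and $\{\pi(i'),j'\}$ are disjoint, and the two switches commute. We can therefore turn one reading into the other, without changing its effect, by repeatedly interchanging consecutive switches on which the orders disagree. ∎

*Proof of the theorem.* Suppose that $\mathrm{MJ}_P(P_\pi)=Q$, and put $P'=\mathrm{MJ}_Q(Q_{\pi^{-1}})$. By the two lemmas, the column reading of $D(\pi)$ takes $P_\pi$ to $Q$. Since switches are involutions, the column reading performed backwards takes $Q$ to $P_\pi$.

By Lemma 1, the row reading of $D(\pi^{-1})$ takes $Q_{\pi^{-1}}$ to $P'$. As $D(\pi^{-1})$ is the transpose of $D(\pi)$, this reading applies the switches
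$$s(\pi^{-1}(j),\,i),\qquad (i,j)\in D(\pi),$$
for $j=n,\dots,1$ and, for each $j$, in order of increasing $i$.

Rename every entry $k$ as $\pi(k)$ throughout this computation. It now takes $Q$ to $P'_\pi$, and its switches become $s(j,\pi(i))$. This is exactly the column reading of $D(\pi)$ performed backwards. Hence $P'_\pi=P_\pi$, that is, $P'=P$.

The converse is the same implication applied to $(Q,P,\pi^{-1})$. ∎

## 4. An example

This section only illustrates the proof. Fischer's running example has $\pi=3\,8\,9\,5\,6\,1\,2\,4\,7$ and
$$
P=\begin{matrix}&&&2\\&&1&5\\3&4&6&8\\&7&9&\end{matrix}\ ,\qquad
P_\pi=\begin{matrix}&&&8\\&&3&6\\9&5&1&4\\&2&7&\end{matrix}\ ,\qquad
Q=\begin{matrix}&&&4\\&&3&6\\1&2&5&8\\&7&9&\end{matrix}\ .
$$
The nonempty rows of $D(\pi)$ are shown below. A switch is marked $\bullet$ if it makes an exchange when the row reading is applied to $P_\pi$, and $\circ$ if it does nothing.
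$$
\begin{array}{cc|ccccccc}
i&\pi(i)&1&2&3&4&5&6&7\\\hline
1&3&\circ&\circ&&&&&\\
2&8&\circ&\circ&&\bullet&\circ&\bullet&\circ\\
3&9&\bullet&\bullet&&\circ&\circ&\circ&\bullet\\
4&5&\bullet&\circ&&\circ&&&\\
5&6&\circ&\circ&&\bullet&&&
\end{array}
$$
The row reading takes $P_\pi$ to $Q$ by the exchanges
$$(6,4),\ (5,1),\ (9,1),\ (9,2),\ (9,7),\ (8,4),\ (8,6).$$
The backward column reading takes $Q$ to $P_\pi$ by the same exchanges in a different order:
$$(7,9),\ (6,8),\ (4,8),\ (4,6),\ (2,9),\ (1,9),\ (1,5).$$
Renamed by $\pi^{-1}$, these become
$$(9,3),\ (5,2),\ (8,2),\ (8,5),\ (7,3),\ (6,3),\ (6,4),$$
which are the steps by which $\mathrm{MJ}_Q$ takes $Q_{\pi^{-1}}$ to $P$.
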